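\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Osgood's condition and spacetime isometries]{Osgood's condition and the regularity of spacetime isometries}
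\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a surjection preserving the time separation between strongly causal spacetimes of class $C^{k,\alpha}$ is an isometry of class $C^{k+1,\alpha}$ if $k+\alpha\geq1$, and that this fails whenever $k+\alpha<1$. This answers a question of Braun. Among H\"older metrics, the exact threshold is Osgood's condition on the modulus of continuity. In dimension at least three, the same condition decides whether chronological isomorphisms are conformal diffeomorphisms. In particular, the Hawking--King--McCarthy theorem holds for Lipschitz and log-Lipschitz metrics. Below the threshold, we prove partial regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hawking--King--McCarthy theorem}
A distance-preserving bijection of smooth Riemannian manifolds is smooth, by Myers--Steenrod \cite{MS}. For metrics of class $C^{k,\alpha}$ it is of class $C^{k+1,\alpha}$; see Calabi--Hartman \cite{CH}, Taylor \cite{Ta}, and the history in \cite{Br}. Such a map is locally bi-Lipschitz from the outset. In Lorentzian signature no such bound is available a priori, because the Lorentz group is not compact.

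For smooth metrics, this causes no loss. In dimension at least three, Alexandrov \cite{Al} and Zeeman \cite{Ze} determined the causal automorphisms of Minkowski spacetime, and by Hawking--King--McCarthy \cite{HKM}, a bijection of smooth strongly causal spacetimes that preserves chronology is a smooth conformal map. Malament \cite{Ma} extended this to distinguishing spacetimes. A bijection of smooth strongly causal spacetimes that preserves the time separation is a smooth isometry in every dimension, cf.~Beem--Ehrlich--Easley \cite[Ch.~4]{BEE}. These proofs use normal neighborhoods, which do not exist in general for Lipschitz metrics.

Braun \cite{Br} recently treated metrics of class $C^{k,\alpha}$, where $k\in\N_0$ and $\alpha\in(0,1]$, by means of $p$-harmonic coordinates. He proved that $C^1$-isometries are of class $C^{k+1,\alpha}$ \cite[Thm.~1.3]{Br}, extending a result of Hartman \cite{Ha}. In the strongly causal case, he obtained the same conclusion for \emph{locally bi-Lipschitz} homeomorphisms that preserve the time separation \cite[Thm.~1.5]{Br}, and left open whether the bi-Lipschitz hypothesis is needed. We show that it can be dropped if and only if $k+\alpha\geq1$, and we locate the threshold exactly.

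\subsection{Regularity under Osgood's condition}
Throughout, $(M,g)$ and $(M',g')$ are spacetimes of dimension $1+d$, where $d\in\N$. We write $l_+$ for the nonnegative time separation, and $x\ll y$ if $l_+(x,y)>0$; see \S\ref{S:prelim} for details. A map $\psi\colon M\to M'$ \textbf{preserves the time separation} if $l_+'(\psi(x),\psi(y))=l_+(x,y)$ for all $x,y\in M$. It \textbf{preserves chronology} if $x\ll y$ is equivalent to $\psi(x)\ll\psi(y)$.

A \textbf{modulus} is a continuous, concave, nondecreasing function $\omega\colon\R_+\to\R_+$ that vanishes exactly at $0$. A metric is of class $C^{0,\omega}_\loc$ if, locally in charts, it satisfies $|g(x)-g(y)|\leq C\omega(|x-y|)$. We call $\omega$ a \textbf{H\"older modulus} if $\omega(r)=O(r^\alpha)$ as $r\to0$ for some $\alpha\in(0,1)$. \textbf{Osgood's condition} is
\begin{equation}\label{E:osgood}
\int_0^1\frac{\rmd r}{\omega(r)}=\infty.
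\end{equation}
It holds if $\omega(r)$ equals $r$ or $r\log(1/r)$ near $0$. It fails for $r\log^{1+\eps}(1/r)$ and for $r^\alpha$ with $\alpha<1$.

Our first result removes all a priori regularity of the map from \cite[Thm.~1.5]{Br}.

\begin{theorem}[Maps preserving the time separation]\label{T:tau}
Let $\omega$ be a H\"older modulus satisfying \eqref{E:osgood}, and let $g$ and $g'$ be strongly causal and of class $C^{0,\omega}_\loc$. Then every surjection $\psi\colon M\to M'$ that preserves the time separation is a $C^1$-diffeomorphism with $\psi^*g'=g$. If $g$ and $g'$ are also of class $C^{k,\alpha}_\loc$, where $k\in\N_0$ and $\alpha\in(0,1]$, then $\psi$ is of class $C^{k+1,\alpha}_\loc$.
\end{theorem}

The choice $\omega(r)=r$ covers all metrics of class $C^{k,\alpha}_\loc$ with $k+\alpha\geq1$. We deduce Theorem~\ref{T:tau} from our second result, in which only the chronological relation is given.

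\begin{theorem}[Maps preserving chronology]\label{T:conf}
Let $d\geq2$, and let $\omega$, $g$, and $g'$ be as in Theorem~\ref{T:tau}. Then every surjection $\psi\colon M\to M'$ that preserves chronology is a $C^1$-diffeomorphism with $\psi^*g'=\lambda g$ for a positive function $\lambda$. If $g$ and $g'$ are also of class $C^{k,\alpha}_\loc$, where $k\in\N_0$ and $\alpha\in(0,1)$, then $\psi$ is of class $C^{k+1,\alpha}_\loc$.
\end{theorem}

As is well-known, this is false for $d=1$, even in Minkowski spacetime. In contrast to the isometric case, conformal maps of Lipschitz metrics need not be of class $C^{1,1}$, cf.~Remark~\ref{R:endpoint}.

\subsection{Below the threshold}
Our third result says that Theorems~\ref{T:tau} and \ref{T:conf} fail for \emph{every} modulus that violates \eqref{E:osgood}. Hence, for H\"older moduli, each of them is equivalent to Osgood's condition.

\begin{theorem}[Necessity of Osgood's condition]\label{T:counter}
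Let $d\in\N$, and let $\omega$ be a modulus violating \eqref{E:osgood}. Then there exist a strongly causal, globally hyperbolic metric $g$ of class $C^{0,\omega}_\loc$ on $\R^{1+d}$ and a homeomorphism $\psi=\psi^{-1}$ of $\R^{1+d}$ that preserves the time separation of $g$, but is neither differentiable at $0$ nor Lipschitz near $0$. If $\omega(r)=r^\alpha$, where $\alpha\in(0,1)$, then $\psi$ is locally H\"older continuous with exponent $1-\alpha$.
\end{theorem}

The closest earlier results we know concern extensions of spacetimes. Sbierski \cite{Sb} proved that the isometry identifying two anchored Lipschitz extensions is of class $C^{1,1}$ up to the boundary. He also showed that it need not extend as a $C^1$-map for H\"older extensions with exponent arbitrarily close to $1$; see Cameron--Sbierski \cite{CS} for further examples. There the map is an isometry on one side of a boundary. In Theorem~\ref{T:counter}, it is defined on a whole spacetime, with an isolated singularity if $d=1$.

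For general H\"older metrics, we still weaken the bi-Lipschitz hypothesis, and without it we obtain partial regularity.

\begin{theorem}[H\"older metrics]\label{T:holder}
Let $g$ and $g'$ be strongly causal and of class $C^{0,\alpha}_\loc$, where $\alpha\in(0,1)$. Let $\psi\colon M\to M'$ be a homeomorphism. Assume that $\psi$ preserves the time separation, or that $d\geq2$ and $\psi$ preserves chronology. Let $x_0\in M$ satisfy one of the following conditions.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\psi$ is differentiable at $x_0$, and $\rmd\psi(x_0)$ is invertible.
\item $\psi$ and $\psi^{-1}$ are $(1-\alpha/2)$-H\"older continuous near $x_0$ and $\psi(x_0)$.
\end{enumerate}
Then near $x_0$, $\psi$ is an isometric, respectively conformal, $C^{1,\alpha}$-diffeomorphism. If $\psi$ preserves the time separation, this conclusion holds for every $x_0$ outside a closed Lebesgue null set.
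\end{theorem}

\subsection{Remarks}
\begin{enumerate}[label=\textnormal{\arabic*.}]
\item The main tool is a Harnack inequality, Proposition~\ref{P:harnack}. If $\psi$ stretches a short timelike segment, then it also stretches segments along the light cone. After two such steps, there are too many stretched segments to fit into the image. Iterating this under \eqref{E:osgood} shows that $\psi$ is H\"older continuous with every exponent less than $1$. Conjugating translations by $\psi$ then gives approximate conformal Killing fields, which control the second differences of $\psi$.
\item Transferring regularity between points along light cones is an idea of \cite{HKM}. Our version uses no geodesics. Stability of Lorentz transformations was studied by Gurov \cite{Gu}. For conformal maps of H\"older Riemannian metrics, see Julin--Liimatainen--Salo \cite{JLS} and the references therein.
\item The H\"older bound on $\omega$ follows from \eqref{E:osgood} if $\omega(r)/\sqrt r$ is monotone near $0$. We do not treat Osgood moduli without such a bound, nor spacetimes that are merely distinguishing. The best exponent in Theorem~\ref{T:holder}(b) lies between $1-\alpha$ and $1-\alpha/2$; we do not determine it.
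\end{enumerate}

\section{Causality in normalized charts}\label{S:prelim}

A \textbf{spacetime} is a smooth manifold with a continuous time-oriented Lorentzian metric of signature $-,+,\dots,+$. We follow the conventions of \cite{Br}. A \textbf{causal curve} is a locally Lipschitz curve whose velocity is a.e.~causal and future-directed, in particular nonzero. Its length is the integral of $|\dot\gamma|_g:=[-g(\dot\gamma,\dot\gamma)]^{1/2}$. The number $l_+(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$, and $0$ if there is none. We set $I^+(x):=\{y:x\ll y\}$ and $I^-(y):=\{x:x\ll y\}$. The metric is \textbf{strongly causal} if every neighborhood of a point contains a smaller one such that causal curves with endpoints in the smaller neighborhood stay in the larger.

In \S\S\ref{S:prelim}--\ref{S:harnack}, we fix $\alpha\in(0,1)$ and a modulus $\omega$ with $\omega(r)=O(r^\alpha)$ as $r\to0$. All metrics are of class $C^{0,\omega}_\loc$. Osgood's condition is assumed only where stated. Positive constants $c$ and $C$ depend only on $d$ and $\alpha$, unless indicated otherwise.

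We write $w=(w^0,\bar w)\in\R^{1+d}$. Let $e_0,\dots,e_d$ be the standard basis, $|\cdot|$ the Euclidean norm, $B_r=B_r(0)$ the open Euclidean ball, and $\eta$ the Minkowski metric. If $g(x)$ is close to $\eta$ and $e_0$ is future-directed, the closed future cone at $x$ is the epigraph of a convex, positively homogeneous function $\mathsf c(x,\cdot)$ on $\R^d$. On the unit sphere, this function depends smoothly on the matrix $g(x)$. We set
\[
\phi(x,w):=w^0-\mathsf c(x,\bar w).
\]
Thus $w$ is future-directed timelike at $x$ if and only if $\phi(x,w)>0$. The function $\phi(x,\cdot)$ is concave and $3$-Lipschitz, and $\phi(x,w+te_0)=\phi(x,w)+t$.

Set $\delta:=1/100$. We fix $\eps_0\in(0,\delta^2]$ depending only on $d$ and $\alpha$, small enough for the preceding discussion and for Lemma~\ref{L:corner}. We call a chart centered at $x_0\in M$ \textbf{normalized} if its image contains $B_1$, $e_0$ is future-directed, $g(0)=\eta$, and for $x,y\in B_1$,
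\begin{equation}\label{E:normal}
\begin{gathered}
|g(x)-g(y)|\leq\omega(|x-y|),\qquad \omega(r)\leq\eps_0r^\alpha,\\
|\phi(x,w)-\phi(y,w)|\leq\tfrac12\,\omega(|x-y|)\,|\bar w|.
\end{gathered}
\end{equation}
This is achieved by a linear change of coordinates, a dilation, multiplying $g$ by a constant, and replacing $\omega$ by $\min\{K\omega(r),\eps_0r^\alpha\}$ for a large $K$. These operations preserve the relation $\ll$ and the validity of \eqref{E:osgood}. We use the same $\omega$ for $g$ and $g'$.

In a normalized chart, causal vectors satisfy $|w|\leq2w^0$, so causal curves can be parametrized by $x^0$ with speed at most $2$. Using straight segments, we see that for points of $B_1$ and $r>0$,
\begin{equation}\label{E:cone}
|y-x|\leq r\quad\Longrightarrow\quad x-3re_0\ll y\ll x+3re_0.
\end{equation}
If $g$ is strongly causal, we fix an open neighborhood $V\subset B_{1/100}$ of $0$ such that causal curves with endpoints in $V$ stay in $B_1$. For such a curve $\gamma$ from $p$ to $q$,
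\begin{equation}\label{E:short}
|\gamma-p|\leq2(q^0-p^0).
\end{equation}

\begin{lemma}[Freezing]\label{L:freeze}
Let $x\in B_1$ and $p,q\in V\cap B_r(x)$. If $\phi(x,q-p)>5\omega(r)|q-p|$, then $p\ll q$. If $p\ll q$, then $\phi(x,q-p)\geq-5\omega(r)|q-p|$.
\end{lemma}

\begin{proof}
In the first case, the segment from $p$ to $q$ is timelike by \eqref{E:normal}. In the second case, a causal curve $\gamma$ from $p$ to $q$, parametrized by $x^0$, stays in $B_{5r}(x)$ by \eqref{E:short}. Hence $\phi(x,\dot\gamma)\geq-\omega(5r)\geq-5\omega(r)$, and Jensen's inequality gives the claim.
\end{proof}

For $r>0$ and $s\geq0$, let $\Phi_s(r)$ be the value at time $s$ of the solution of $\dot h=\omega(h)$ with $h(0)=r$. Equivalently,
\[
\Omega(\Phi_s(r))=\Omega(r)-s,\qquad\text{where }\Omega(r):=\int_r^1\frac{\rmd t}{\omega(t)}.
\]
Since $\omega(r)/r$ is nonincreasing, the comparison principle gives
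\begin{equation}\label{E:flow}
\Phi_s(\lambda r)\leq\lambda\Phi_s(r)\quad\text{for }\lambda\geq1,\qquad r\leq\Phi_s(r)\leq r\exp\big[s\,\omega(r)/r\big].
\end{equation}
If \eqref{E:osgood} holds, then $\Phi_s$ is defined for every $s\in\R$, and $\Phi_s(r)\to0$ as $r\to0$.

The next lemma is a quantitative form of the push-up argument that Chru\'sciel--Grant \cite{CG} gave for Lipschitz metrics.

\begin{lemma}[Shifting]\label{L:shift}
Let $p,q\in B_{1/2}$ be equal or joined by a causal curve from $p$ to $q$ in $B_{1/2}$. Let $r,s>0$ satisfy $q^0-p^0\leq s$ and $\Phi_s(r)\leq1/2$. Then
\[
p+re_0\ll q+\Phi_s(r)e_0\qquad\text{and}\qquad p-\Phi_s(r)e_0\ll q-re_0.
\]
\end{lemma}

\begin{proof}
The case $p=q$ is clear. Otherwise, parametrize the curve $\gamma$ by $t=x^0$ and set $h(t):=\Phi_{t-p^0}(r)$. The spatial velocity of $\gamma$ has norm less than $2$. By \eqref{E:normal},
\[
\phi(\gamma+he_0,\dot\gamma+\dot he_0)>\phi(\gamma,\dot\gamma)-\omega(h)+\dot h\geq0\quad\text{a.e.}
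\]
Thus $\gamma+he_0$ is timelike, and it ends at or below $q+\Phi_s(r)e_0$. For the second claim, use $\gamma-he_0$ with $h(t):=\Phi_{q^0-t}(r)$.
\end{proof}

\begin{lemma}[Automatic continuity]\label{L:homeo}
Assume \eqref{E:osgood}, and let $g$ and $g'$ be strongly causal. Then every surjection $\psi\colon M\to M'$ that preserves chronology is a homeomorphism.
\end{lemma}

\begin{proof}
We first show that $I^+(x)$ is open. Let $\gamma$ be a causal curve of positive length from $x$ to $y$. It has a timelike derivative at some parameter $t_0$. For $t$ slightly larger than $t_0$, all points near $\gamma(t)$ are reached from $\gamma(t_0)$ by timelike segments. So $\gamma(t)$ is interior to $I^+(x)$.

Suppose $p=\gamma(t_1)$ is interior to $I^+(x)$, and $\gamma([t_1,t_2])$ lies in the ball $B_{1/2}$ of a normalized chart. Set $q:=\gamma(t_2)$. For small $r$, Lemma~\ref{L:shift} and \eqref{E:osgood} give $x\ll p-\Phi_1(r)e_0\ll q-re_0$. By \eqref{E:cone}, $q$ is interior to $I^+(x)$. After finitely many such steps we reach $y$.

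Likewise, the sets $I^-(y)$ are open. By strong causality, the diamonds $I^+(p)\cap I^-(q)$ therefore form a basis of the topology of $M$, and the same holds for $M'$. Points with the same image under $\psi$ lie in the same diamonds, so $\psi$ is injective. Hence $\psi$ is a bijection between the two bases.
\end{proof}

We write $p\to q$ if $(p,q)$ lies in the topological boundary of the relation $\ll$ in $M\times M$. This is the case if $p\in\partial I^-(q)$ or $q\in\partial I^+(p)$. Homeomorphisms that preserve chronology also preserve $\to$. By \eqref{E:cone}, if $p,q\in V$ and $p\to q$, then for all small $\eps>0$,
\begin{equation}\label{E:null}
p-\eps e_0\ll q+\eps e_0\qquad\text{and}\qquad p+\eps e_0\not\ll q-\eps e_0.
\end{equation}

\section{Some auxiliary estimates}\label{S:aux}

In Lemmas~\ref{L:corner} and \ref{L:three}, $g$ is strongly causal and we work in a normalized chart. For $w\in\R^{1+d}$ with $w^0>0$, we write $\mathsf v(w):=\bar w/w^0$.

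\subsection{Cutting corners}
If a causal curve ends with a short piece that is transversal to the rest, then its starting point can be pushed up. The multiscale argument below is akin to the one behind the regularity of shortest curves of H\"older metrics, cf.~Lytchak--Yaman \cite{LY}.

\begin{lemma}[Corners]\label{L:corner}
If $\eps_0$ is small enough, there is $c_1>0$ with the following property. Let $p\ll q\ll\tilde q$ be points of $V$ with
\[
a:=\tilde q^0-q^0\leq q^0-p^0\qquad\text{and}\qquad|\mathsf v(\tilde q-q)-\mathsf v(q-p)|\geq1/2.
\]
If $s\geq\tilde q^0-p^0$ and $b>0$ satisfy $\Phi_s(b)\leq c_1a$, then $p+be_0\ll\tilde q$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a causal curve from $p$ through $q$ to $\tilde q$, parametrized by $x^0$. Choose $\lambda\in[2,4]$ and $J\in\N$ with $\lambda^Ja=\tilde q^0-p^0$. For $0\leq j\leq J$, set
\[
\tau_j:=\lambda^ja,\qquad q_j:=\gamma(\tilde q^0-\tau_j),\qquad v_j:=\mathsf v(\tilde q-q_j).
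\]
The vector $v_J$ is a convex combination of $v_0$ and $\mathsf v(q-p)$, with weight at least $1/2$ on the latter. So $|v_J-v_0|\geq1/4$. Put $\vartheta_j:=c_\alpha\,(2^{-j/2}+\tau_j^{\alpha/2})$. As $\tau_J\leq1$, we can choose $c_\alpha>0$, depending only on $\alpha$, such that $\sum_j\vartheta_j<1/4$. Then $|v_{j+1}-v_j|\geq\vartheta_j$ for some $j<J$. We fix this $j$.

Let $G:=g(\tilde q)$ and $Q(v):=G((1,v),(1,v))$ for $v\in\R^d$. The quadratic part of $Q$ is at least $|v|^2/2$. On $B_1\cap B_{C\tau_j}(\tilde q)$, we have
\begin{equation}\label{E:cornererror}
|g-G|\leq C\eps_0\tau_j^\alpha\leq C\eps_0\vartheta_j^2.
\end{equation}
Hence $Q(\mathsf v(\dot\gamma))\leq C\eps_0\vartheta_j^2$ between $q_{j+1}$ and $\tilde q$. By Jensen's inequality, the same bound holds for $Q(v_j)$ and $Q(\hat v)$, where $\hat v:=\mathsf v(q_j-q_{j+1})$. We have $v_{j+1}=\lambda^{-1}v_j+(1-\lambda^{-1})\hat v$, so $|\hat v-v_j|\geq\vartheta_j$. For small $\eps_0$, uniform convexity gives
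\[
Q(v_{j+1})\leq C\eps_0\vartheta_j^2-\tfrac{3}{32}\vartheta_j^2\leq-\tfrac1{16}\vartheta_j^2.
\]
By this and \eqref{E:cornererror}, the segment from $q_{j+1}+\kappa\vartheta_j^2\tau_{j+1}e_0$ to $\tilde q$ is future-directed timelike, provided $\kappa>0$ and $\eps_0$ are small in terms of $d$ and $\alpha$. Finally, $\kappa\vartheta_j^2\tau_{j+1}\geq\kappa c_\alpha^2a=:c_1a$. Lemma~\ref{L:shift} yields $p+be_0\ll q_{j+1}+\Phi_s(b)e_0\ll\tilde q$.
\end{proof}

\subsection{Intersecting light cones}
Let $d\geq2$. We use the null vectors
\[
n_\pm:=e_0\pm e_1,\qquad n_1:=e_0+e_2,\qquad n_2:=e_0-e_2.
\]

\begin{lemma}[Three cones]\label{L:three}
Let $B_{4T}(x)\subset V$ and $n\in\{n_+,n_-\}$. For $i=1,2$, let $y_i$ satisfy $|y_i-(x-Tn-Tn_i)|\leq\delta^2T$. Then there is a point $z$ with $|z-(x-Tn)|\leq3\delta T$ such that $z\to x$, $y_1\to z$, and $y_2\to z$.
\end{lemma}

\begin{proof}
The forms $\ell_0:=-\eta(n,\cdot)$, $\ell_1:=-\eta(n_1,\cdot)$, and $\ell_2:=-\eta(n_2,\cdot)$ are coordinates on the span of $e_0,e_1,e_2$. Let $\zeta$ range over the cube $\{|\ell_0|,|\ell_1|,|\ell_2|\leq\delta\}$ in this span, so that $|\zeta|\leq3\delta$. Set $z:=x-Tn+T\zeta$. Taylor expansion of $\phi(0,w)=w^0-|\bar w|$ gives
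\[
|\phi(0,x-z)+T\ell_0(\zeta)|\leq12\delta^2T,\qquad|\phi(0,z-y_i)-T\ell_i(\zeta)|\leq12\delta^2T.
\]
We apply Lemma~\ref{L:freeze} at the origin with $r=1$; its error term is at most $10\delta^2T$. Thus $z\in I^-(x)$ on the face $\ell_0=-\delta$, and $z\notin I^-(x)$ on the opposite face. Similarly, $z\in I^+(y_i)$ on the face $\ell_i=\delta$, and $z\notin I^+(y_i)$ on the opposite face.

For each of these three sets $I$, the continuous function $\dist(z,B_1\setminus I)-\dist(z,B_1\cap I)$ vanishes only on $\partial I$. It is nonnegative on one face of the corresponding pair and nonpositive on the other. By the Poincar\'e--Miranda theorem \cite{Ku}, the three functions have a common zero.
\end{proof}

\subsection{Approximate conformal Killing fields}
A vector field $Z$ on Minkowski spacetime that is conformal Killing satisfies $\eta(Z(q)-Z(p),q-p)=0$ whenever $q-p$ is null. We need a stability estimate for this identity.

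\begin{lemma}[Approximate Lipschitz bound]\label{L:killing}
Let $d\geq2$. Let $Z\colon B_r\to\R^{1+d}$ satisfy $|Z|\leq a$ and
\[
|\eta(Z(q)-Z(p),q-p)|\leq b\qquad\text{whenever }\eta(q-p,q-p)=0.
\]
Then $|Z(w)-Z(0)|\leq C(a|w|+b)/r$ for $|w|\leq cr$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Fix a basis of $\R^{1+d}$ consisting of vectors $e$ with $\eta(e,e)=1$. For such an $e$ and small $t\neq0$, set
\[
D(p):=Z(p+te)-Z(p),\qquad E:=a|t|+b.
\]
It suffices to prove $|D|\leq CE$ on a ball around $0$ of fixed radius.

\emph{Step 1. $D$ is almost parallel to $e$.} The space $e^\perp$ is Lorentzian of dimension $d\geq2$. So it has a basis of null vectors of Euclidean length $1/4$. Given such a vector $m$, choose a null vector $m^*\in e^\perp$ with $\eta(m,m^*)=-1$. The vectors
\[
m_\pm:=m\pm\frac t2\,e+\frac{t^2}8\,m^*
\]
are null. For $p\in B_{1/4}$, put $q:=p+m_+=p+te+m_-$. Apply the hypothesis to $(p,q)$ and $(p+te,q)$, and use $|m_\pm-m|\leq C|t|$. Subtracting gives $|\eta(D(p),m)|\leq CE$. Hence, with $f:=\eta(D,e)$, we have $|D-fe|\leq CE$ on $B_{1/4}$.

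\emph{Step 2. $f$ is almost constant.} Choose a basis of $\R^{1+d}$ of null vectors $m$ with $|m|=1/4$ and $\eta(m,e)\neq0$. Let $p,p+sm\in B_{1/4}$ and $|s|\leq1/2$. Apply the hypothesis to $(p,p+m)$, to $(p+sm,p+m)$, and to the translates of these pairs by $te$. This gives $|\eta(D(p+sm)-D(p),m)|\leq Cb$. By Step 1, $|f(p+sm)-f(p)|\leq CE$. So the oscillation of $f$ on some fixed ball $B_c$ is at most $CE$.

\emph{Step 3. Conclusion.} Choose an integer $N$ comparable to $1/|t|$ with $Nte\in B_c$. The sum of $D(jte)$ over $0\leq j<N$ telescopes and has norm at most $2a$. By Steps 1 and 2, $N|f(0)|\leq Ca+CNE$. Thus $|f|\leq CE$ and $|D|\leq CE$ on $B_c$.
\end{proof}

\section{A Harnack inequality and H\"older continuity}\label{S:harnack}

In this section, $d\geq2$, the metrics $g$ and $g'$ are strongly causal, and $\psi\colon M\to M'$ is a homeomorphism that preserves chronology. We fix $x_0\in M$ and normalized charts at $x_0$ and $\psi(x_0)$, so $\psi(0)=0$. Let $U\subset V\cap\psi^{-1}(V')$ be an open neighborhood of $0$. Choose $s_*>0$ with $B_{2s_*}\subset U$ and $B_{2s_*}\subset\psi(U)$. For $x,y\in U$ and $0<s\leq s_*$, set
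\begin{align*}
\sfd_+(x,y)&:=\max\{|x-y|,|\psi(x)-\psi(y)|\},\\
\sfd_-(x,y)&:=\min\{|x-y|,|\psi(x)-\psi(y)|\},\\
U_s&:=\{x\in U:\sfd_+(x,0)<s\}.
\end{align*}
Note that $\sfd_+$ is a metric, and that this setting is symmetric in $\psi$ and $\psi^{-1}$.

\begin{definition}[Control]
Let $\rho\colon(0,\infty)\to(0,\infty)$ be nondecreasing, with $\rho(r)\geq r$ and $\rho(r)/r$ nonincreasing. We say $\rho$ \textbf{controls $\psi$ on $U_s$} if $\sfd_+(x,y)\leq\rho(\sfd_-(x,y))$ for all $x\in U_s$ and $y\in U\setminus\{x\}$.
\end{definition}

By \eqref{E:flow}, the functions $A\Phi_S$ with $A\geq1$ and $S>0$ are admissible here. Increasing $A$ or $S$ preserves control.

\subsection{The Harnack inequality}
The next proposition carries the distortion of $\psi$ at one scale $\sigma$ down to all smaller scales, up to the flow $\Phi$.

\begin{proposition}[Harnack inequality]\label{P:harnack}
There is $C_1\geq1$, depending only on $d$ and $\alpha$, with the following property. Let $\rho$ control $\psi$ on $U_s$. Let $\sigma,A,S>0$ satisfy
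\[
A\geq C_1\frac{\rho(\sigma)}\sigma,\qquad C_1\rho(\rho(\sigma))\leq S<s.
\]
Then $A\Phi_S$ controls $\psi$ on $U_{s-S}$.
\end{proposition}

\begin{proof}
Set $\Lambda:=\rho(\sigma)/\sigma$, $T:=\delta^{-2}\rho(\sigma)$, and $R:=\rho(4T)$. Then
\[
\sigma\leq4T\leq R\leq4\delta^{-2}\rho(\rho(\sigma)),
\]
so $16R\leq S$ if $C_1$ is large. Abbreviate $\Phi:=\Phi_{4R}$. Fix $x\in U_{s-S}$. The ball $B_{4T}(\psi(x))$ lies in $\psi(U)$; let $W$ be its preimage. Every $y\in W$ obeys $\sfd_+(x,y)\leq R$, so $W\subset U_s$. For $y\in W$ and $|t|\leq\sigma$, we therefore have $y+te_0\in U$ and
\begin{equation}\label{E:vertical}
|\psi(y+te_0)-\psi(y)|\leq\rho(\sigma)=\delta^2T.
\end{equation}
For $y\in W$ and $0<r\leq\sigma$, define
\[
w(y,r):=\psi(y+re_0)-\psi(y-re_0),\qquad h(y,r):=w(y,r)^0.
\]
By \eqref{E:short}, $0<|w(y,r)|\leq2h(y,r)$.

\emph{Step 1. One step along a light cone.} Let $m\in\{n_+,n_-,n_1,n_2\}$. Let $z,y\in W$ and $r>0$ satisfy $z\to y$, $\hat r:=2\Phi(r)\leq\sigma$, and
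\[
|\psi(y)-\psi(z)-Tm|\leq4\delta T,\qquad|\mathsf v(w(y,r))-\bar m|\geq1.
\]
We claim
\begin{equation}\label{E:step}
h(y,r)\leq C\,\Phi(h(z,\hat r)).
\end{equation}

First, we show
\begin{equation}\label{E:sandwich}
z-\hat re_0\ll y-re_0\qquad\text{and}\qquad z+\hat re_0\not\ll y+re_0.
\end{equation}
Take $\eps>0$ so small that \eqref{E:null} holds for $(z,y)$ and $\eps+\Phi(r+\eps)<\hat r$. Shifting the relation $z-\eps e_0\ll y+\eps e_0$ down by Lemma~\ref{L:shift}, with $r+\eps$ in place of $r$, gives the first assertion. If the second one failed, the same shift would give $z+\eps e_0\ll y-\eps e_0$, contrary to \eqref{E:null}.

Now consider the points
\[
p:=\psi(z-\hat re_0),\quad\tilde p:=\psi(z+\hat re_0),\quad q:=\psi(y-re_0),\quad\tilde q:=\psi(y+re_0).
\]
By \eqref{E:sandwich}, $p\ll q\ll\tilde q$ and $\tilde p\not\ll\tilde q$. By \eqref{E:vertical}, $|q-p-Tm|\leq5\delta T$ and $\tilde q^0-q^0\leq2\delta^2T$. In particular, $|\mathsf v(q-p)-\bar m|\leq1/2$, so Lemma~\ref{L:corner} applies to $p,q,\tilde q$ in $M'$, with $4R$ in place of $s$. Let $b:=6h(z,\hat r)\geq3|\tilde p-p|$. If $\Phi(b)\leq c_1h(y,r)$, then \eqref{E:cone} and Lemma~\ref{L:corner} give $\tilde p\ll p+be_0\ll\tilde q$, which is false. Hence $c_1h(y,r)<\Phi(b)$, and \eqref{E:step} follows from \eqref{E:flow}.

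\emph{Step 2. Two steps.} Given $r>0$, set $r_1:=2\Phi(r)$ and $r_2:=2\Phi(r_1)$. Assume $r_2\leq\sigma$. As $|\bar n_+-\bar n_-|=2$, there is $n\in\{n_+,n_-\}$ with $|\mathsf v(w(x,r))-\bar n|\geq1$. For $i=1,2$, put
\[
y_i^*:=\psi^{-1}(\psi(x)-Tn-Tn_i)\in W.
\]
The segment $y_i^*+[-\sigma,\sigma]e_0$ contains at least $\sigma/(2r_2)$ nonoverlapping segments of length $2r_2$. Along the whole segment, $\psi^0$ is increasing, and by \eqref{E:vertical} its total increase is at most $2\rho(\sigma)$. So one of the short segments has a midpoint $y_i$ with
\[
h(y_i,r_2)\leq4\Lambda r_2,\qquad|\psi(y_i)-\psi(y_i^*)|\leq\delta^2T.
\]
In particular, $y_i\in W$. We apply Lemma~\ref{L:three} in $M'$ and pull back by $\psi$. This gives $z\in W$ with $z\to x$, $y_1\to z$, $y_2\to z$, and $|\psi(x)-\psi(z)-Tn|\leq3\delta T$. As $|\bar n_1-\bar n_2|=2$, there is $i\in\{1,2\}$ with $|\mathsf v(w(z,r_1))-\bar n_i|\geq1$. Then Step 1 applies both to $z\to x$ and to $y_i\to z$. With \eqref{E:flow}, we obtain
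\[
h(x,r)\leq C\,\Phi(h(z,r_1))\leq C\,\Phi_{8R}(h(y_i,r_2))\leq C\Lambda\,\Phi_{16R}(r).
\]

\emph{Step 3. Conclusion.} Let $y\in U\setminus\{x\}$ and $r:=3|y-x|$. If $r_2\leq\sigma$, then $x$ and $y$ both lie chronologically between $x-re_0$ and $x+re_0$. By \eqref{E:short}, $|\psi(y)-\psi(x)|\leq4h(x,r)$, and Step 2 applies. If $r_2>\sigma$, then $|\psi(y)-\psi(x)|\leq\rho(r_2)\leq\Lambda r_2$. In either case,
\[
|\psi(y)-\psi(x)|\leq C\Lambda\,\Phi_S(|y-x|).
\]
The same estimate holds for $\psi^{-1}$ by symmetry, which proves the claim.
\end{proof}

\subsection{Iteration}
We set $\mu:=\alpha/(1-\alpha)$. We say $\psi$ is \textbf{almost bi-Lipschitz near $x_0$} if $\psi$ and $\psi^{-1}$ are H\"older continuous with every exponent $\theta<1$ near $x_0$ and $\psi(x_0)$, respectively.

\begin{lemma}[Smallness criterion]\label{L:small}
There is $c_0>0$, depending only on $d$ and $\alpha$, with the following property. If $A\Phi_S$ controls $\psi$ on $U_s$, where $A\geq1$, $0<S\leq s/2$, and $A^2S^\mu\leq c_0$, then $\psi$ is almost bi-Lipschitz near $x_0$.
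\end{lemma}

\begin{proof}
Let $\sigma:=S^{1+\mu}=S^{1/(1-\alpha)}$. By \eqref{E:flow} and \eqref{E:normal},
\begin{equation}\label{E:linear}
\Phi_S(r)\leq r\exp(S\sigma^{\alpha-1})\leq3r\qquad\text{for }r\geq\sigma.
\end{equation}
So $\rho:=A\Phi_S$ satisfies $\rho(\sigma)\leq3A\sigma$ and $\rho(\rho(\sigma))\leq9A^2\sigma$. With $C_2:=9C_1$, Proposition~\ref{P:harnack} thus leads to the recursion
\[
A_0:=A,\quad S_0:=S,\qquad A_{j+1}:=C_2A_j,\quad S_{j+1}:=C_2A_j^2S_j^{1+\mu}.
\]
The numbers $Q_j:=C_2^{1+2/\mu}A_j^2S_j^\mu$ obey $Q_{j+1}=Q_j^{1+\mu}$ and $S_{j+1}\leq Q_jS_j$. Choose $c_0$ such that $Q_0\leq1/2$. Then $\sum_{j\geq1}S_j\leq S\leq s/2$, so by induction, every $A_j\Phi_{S_j}$ controls $\psi$ on $U_{s/2}$.

Let $x\in U_{s/2}$ and $y\in U$, with $r:=\sfd_-(x,y)\in[S_{j+1}^{1+\mu},S_j^{1+\mu}]$. Then \eqref{E:linear} gives $\sfd_+(x,y)\leq3C_2^{j+1}Ar$. Since $S_j$ decays doubly exponentially in $j$, the right-hand side is at most $C_\theta r^\theta$ for every $\theta<1$.
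\end{proof}

\begin{proposition}[H\"older continuity]\label{P:almost}
Assume that \eqref{E:osgood} holds, or that $x_0$ satisfies \textnormal{(a)} or \textnormal{(b)} from Theorem~\ref{T:holder}. Then $\psi$ is almost bi-Lipschitz near $x_0$.
\end{proposition}

\begin{proof}[Proof under \eqref{E:osgood}]
We verify the hypothesis of Lemma~\ref{L:small}.

\emph{Step 1. Initial control.} By compactness of $\overline B_{s_*}$, the bounded function
\[
r\mapsto\sup\{\sfd_+(x,y):x\in U_{s_*},\ y\in U,\ \sfd_-(x,y)\leq r\}
\]
tends to $0$ as $r\to0$. Adding $r$ to its least concave majorant, we get a function $\rho$ that controls $\psi$ on $U_{s_*}$ and tends to $0$ at $0$. Proposition~\ref{P:harnack} with small $\sigma$ gives $S_0\leq s_*/4$ and $A_0\geq8/s_*$ such that $A_0\Phi_{S_0}$ controls $\psi$ on $U_{3s_*/4}$.

\emph{Step 2. A sequence of controls.} Suppose $\rho=A\Phi_S$ controls $\psi$ on $U_s$. Given $b>0$, we may set $\sigma:=\Phi_{-2S}(b)$ thanks to \eqref{E:osgood}. Then $\rho(\sigma)\leq Ab$ and $\rho(\rho(\sigma))\leq A^2b$ by \eqref{E:flow}. By Proposition~\ref{P:harnack}, $\tilde A\Phi_{\tilde S}$ controls $\psi$ on $U_{s-\tilde S}$ whenever
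\begin{equation}\label{E:recursion}
\tilde A\geq C_1Ab/\sigma,\qquad C_1A^2b\leq\tilde S<s.
\end{equation}
Fix $K\geq2$ so large that all $A\geq2$ and $b\leq A^{-K}$ satisfy
\begin{equation}\label{E:K}
C_1A^2b\leq1/A,\qquad C_1^{2+\mu}A^{2+2\mu}b^{\mu/2}\leq c_0.
\end{equation}
Define recursively
\[
b_j:=A_j^{-K},\qquad\sigma_j:=\Phi_{-2S_j}(b_j),\qquad A_{j+1}:=1/\sigma_j,\qquad S_{j+1}:=1/A_j.
\]
Then $A_{j+1}\geq A_j^K\geq2A_j$, so $\sum_{j\geq1}S_j\leq s_*/4$. By \eqref{E:recursion} and \eqref{E:K}, every $A_j\Phi_{S_j}$ controls $\psi$ on $U_{s_*/2}$.

\emph{Step 3. A good scale.} We claim that for some $j$ and some $b\in(0,b_j]$,
\begin{equation}\label{E:good}
\Phi_{-2S_j}(b)\geq b^{1+\mu/4}.
\end{equation}
Otherwise, $\Omega(b^{1+\mu/4})-\Omega(b)\leq2S_j$ for all $j$ and all $b\in(0,b_j]$. Choose $N\in\N$ with $(1+\mu/4)^N\geq K$. We use the last inequality $N$ times, starting from $\sigma_j\leq b_j$. Since $b_{j+1}=\sigma_j^K$, we find
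\[
\Omega(b_{j+1})\leq\Omega(\sigma_j)+2NS_j=\Omega(b_j)+2(N+1)S_j.
\]
Thus $\Omega(b_j)$ is bounded from above. As $b_j\to0$, this contradicts \eqref{E:osgood}.

\emph{Step 4. Conclusion.} For $j$ and $b$ as in \eqref{E:good}, we may take $\tilde A:=C_1A_jb^{-\mu/4}$ and $\tilde S:=C_1A_j^2b$ in \eqref{E:recursion}. By \eqref{E:K}, $\tilde S\leq s_*/8$ and $\tilde A^2\tilde S^\mu\leq c_0$. Hence Lemma~\ref{L:small} applies on $U_{3s_*/8}$.
\end{proof}

\begin{proof}[Proof under \textnormal{(a)} or \textnormal{(b)}]
Assume (a). Let $L\geq1$ bound the norms of $P:=\rmd\psi(0)$ and $P^{-1}$, and set $\kappa:=1/(144\,C_1L^2)$. Shrink $U$ so that $|\psi(y)-Py|\leq\kappa|y|$ on $U$. For $x\in U_s$ and $y\in U$,
\[
|\psi(y)-\psi(x)-P(y-x)|\leq\kappa|y-x|+2\kappa s.
\]
So $\rho(r):=6L\max\{r,\kappa s\}$ controls $\psi$ on $U_s$. Proposition~\ref{P:harnack} with $\sigma:=\kappa s$ gives the control $A\Phi_S$ on $U_{3s/4}$, where $A=6C_1L$ and $S=s/4$. For small $s$, Lemma~\ref{L:small} applies.

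Assume (b), and let $\theta:=1-\alpha/2$. After shrinking $U$, the function $H\max\{r^\theta,r\}$ controls $\psi$ on $U_{s_*}$ for some $H\geq1$. For small $\sigma$, Proposition~\ref{P:harnack} applies with $A=C_1H\sigma^{\theta-1}$ and $S=C_1H^2\sigma^{\theta^2}$. Since
\[
2(\theta-1)+\mu\theta^2=\frac{\alpha^3}{4(1-\alpha)}>0,
\]
both $S$ and $A^2S^\mu$ tend to $0$ as $\sigma\to0$. Again, Lemma~\ref{L:small} applies.
\end{proof}

\section{Regularity of maps preserving chronology}\label{S:reg}

\subsection{Differentiability}
We retain the setting of \S\ref{S:harnack}. Constants may now depend on $\psi$ and on the metrics.

\begin{proposition}[Second differences]\label{P:C1}
Let $\psi$ be almost bi-Lipschitz near $x_0$. Then near $x_0$, it is a conformal $C^{1,\beta}$-diffeomorphism for some $\beta\in(0,1)$.
\end{proposition}

\begin{proof}
Choose $\theta<1$ so close to $1$ that
\[
\beta:=2\theta^2-\frac2{2+\alpha}-1>0.
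\]
This implies $\theta(1+\alpha/2)>1$. Below, $x$ is close to $0$, $r$ is small, and all constants are independent of $x$ and $r$.

\emph{Step 1. Almost null pairs.} Call $(p,q)$ \emph{$r$-null at $x$} if $p,q\in B_{Cr}(x)$ and $|\phi(x,q-p)|\leq Cr^{1+\alpha}$. We claim that $(\psi(p),\psi(q))$ is then $r^\theta$-null at $\psi(x)$, with a larger constant.

By Lemma~\ref{L:freeze}, there is $0<t\leq Cr^{1+\alpha}$ with $p\ll q+te_0$ and $p\not\ll q-te_0$. So the segment between $q-te_0$ and $q+te_0$ contains a point $\hat q\in\partial I^+(p)$. Then $\psi(\hat q)\in\partial I^+(\psi(p))$, and both $\psi(p)$ and $\psi(\hat q)$ lie in $B_{Cr^\theta}(\psi(x))$. Lemma~\ref{L:freeze} in $M'$ gives
\[
|\phi'(\psi(x),\psi(\hat q)-\psi(p))|\leq Cr^{\theta(1+\alpha)}.
\]
As $|\psi(\hat q)-\psi(q)|\leq Cr^{\theta(1+\alpha)}$, the claim follows. It holds for $\psi^{-1}$ as well.

\emph{Step 2. Conjugating translations.} Let $\xi\in\R^{1+d}$ be small and nonzero, and define $r$ by $|\xi|=r^{1+\alpha/2}$. On $B_r(\psi(x))$, consider
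\[
Z(y):=\psi(\psi^{-1}(y)+\xi)-y,\qquad\text{so that }|Z|\leq C|\xi|^\theta.
\]
Set $G:=g'(\psi(x))$. Let $p,q\in B_r(\psi(x))$ be such that $w:=q-p$ is future-directed and $G$-null. By Step 1, the preimage of $(p,q)$ is $r^\theta$-null at $x$. So is its translate by $\xi$, because $|\xi|\leq r$. The image of this translate is $r^{\theta^2}$-null at $\psi(x)$. Thus $\tilde w:=w+Z(q)-Z(p)$ has norm at most $Cr^{\theta^2}$ and lies within $Cr^{\theta^2(1+\alpha)}$ of the null cone of $G$. Consequently,
\[
|G(\tilde w,\tilde w)|\leq Cr^{\theta^2(2+\alpha)}.
\]
Expanding and using $|\xi|^{2\theta}\leq r^{\theta^2(2+\alpha)}$, we get
\[
|G(Z(q)-Z(p),q-p)|\leq Cr^{\theta^2(2+\alpha)}.
\]

After an affine change of coordinates of bounded distortion, we may apply Lemma~\ref{L:killing} around $\psi(x)$. The point $\psi(x-\xi)$ has distance at most $C|\xi|^\theta=o(r)$ from $\psi(x)$. Hence
\begin{align*}
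|\psi(x+\xi)-2\psi(x)+\psi(x-\xi)|&=|Z(\psi(x))-Z(\psi(x-\xi))|\\
&\leq Cr^{\theta^2(2+\alpha)-1}=C|\xi|^{1+\beta}.
\end{align*}
A continuous function obeying this bound is locally of class $C^{1,\beta}$, cf.~Stein \cite[Ch.~V, \S4]{St}. The same argument applies to $\psi^{-1}$.

\emph{Step 3. Conformality.} Let $w$ be future-directed timelike at $x$. Then $x\ll x+tw$ for small $t>0$. Letting $t\to0$ in Lemma~\ref{L:freeze} gives $\phi'(\psi(x),\rmd\psi(x)w)\geq0$. The same holds for $\psi^{-1}$, so $\rmd\psi(x)$ maps the closed future cone onto the closed future cone. Lorentzian forms with the same cone are positive multiples of each other.
\end{proof}

\subsection{The optimal exponent}
In the next proposition, $\alpha$ is independent of the exponent used so far. Step 2 of the proof adapts the Campanato argument of \cite[\S4]{Br} to the conformality system.

\begin{proposition}[Higher regularity]\label{P:schauder}
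Let $d\geq2$, $k\in\N_0$, and $\alpha,\beta\in(0,1)$. A conformal $C^{1,\beta}_\loc$-diffeomorphism $\psi$ between Lorentzian metrics of class $C^{k,\alpha}_\loc$ is of class $C^{k+1,\alpha}_\loc$.
\end{proposition}

\begin{proof}
\emph{Step 1. Ellipticity.} In charts, $F(x,\psi,\rmd\psi)=0$, where
\[
F(x,y,P):=P^\top g'(y)P-\frac{\tr[g(x)^{-1}P^\top g'(y)P]}{1+d}\,g(x).
\]
This is a polynomial in $P$ with coefficients of class $C^{k,\alpha}_\loc$. Let $L:=\partial_PF$, evaluated at a point where $P$ is invertible. For $\xi\neq0$, we have
\[
L(w\xi^\top)=\xi\zeta^\top+\zeta\xi^\top-\lambda g(x),
\]
where $\zeta:=P^\top g'(y)w$ and $\lambda\in\R$. Suppose this vanishes. As $\xi\zeta^\top+\zeta\xi^\top$ has rank at most $2<1+d$, we get $\lambda=0$, then $\zeta=0$, and so $w=0$. Hence, along $\psi$ and locally uniformly, $|L(w\xi^\top)|\geq c|w||\xi|$. In other words, $L^\top L$ satisfies the Legendre--Hadamard condition.

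\emph{Step 2. The case $k=0$.} Suppose $\rmd\psi$ is of class $C^{0,\sigma}_\loc$ with $\sigma<\alpha$, and set $\sigma':=\min\{\alpha,2\sigma\}$. Freeze $L$ at $(x,\psi(x),\rmd\psi(x))$. Taylor's theorem gives $|L(\rmd\psi-\rmd\psi(x))|\leq CR^{\sigma'}$ on $B_R(x)$. Let $v$ solve $\Div(L^\top L\,\rmd v)=0$ with $u:=\psi-v\in H_0^1(B_R(x))$. By Plancherel's theorem and Step 1,
\[
c\int_{B_R(x)}|\rmd u|^2\leq\int_{B_R(x)}|L\,\rmd u|^2=\int_{B_R(x)}L(\rmd\psi-\rmd\psi(x))\cdot L\,\rmd u.
\]
Thus $\int_{B_R(x)}|\rmd u|^2\leq CR^{1+d+2\sigma'}$. For a map $f$, let $\Theta_f(r)$ be the integral over $B_r(x)$ of the squared deviation of $\rmd f$ from its mean on that ball. Solutions of constant coefficient systems obey $\Theta_v(r)\leq C(r/R)^{3+d}\,\Theta_v(R)$ for $r\leq R$, cf.~Giaquinta--Martinazzi \cite[Prop.~5.8]{GM}. Therefore,
\[
\Theta_\psi(r)\leq C(r/R)^{3+d}\,\Theta_\psi(R)+CR^{1+d+2\sigma'}.
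\]
The iteration lemma \cite[Lem.~5.13]{GM} gives $\Theta_\psi(r)\leq Cr^{1+d+2\sigma'}$. By Campanato's theorem \cite[Thm.~5.5]{GM}, $\rmd\psi$ is of class $C^{0,\sigma'}_\loc$. Finitely many repetitions reach the exponent $\alpha$.

\emph{Step 3. The case $k\in\N$.} By induction, $\psi$ is of class $C^{k,\alpha}_\loc$. The difference quotients $z_t:=(\psi(\cdot+te_i)-\psi)/t$ satisfy $L_t\,\rmd z_t=f_t$. Here $L_t$ and $-f_t$ are the averages of $\partial_PF$ and of $\partial_{x^i}F+\partial_yF\,z_t$, respectively, over the segment from $(x,\psi,\rmd\psi)$ to its value at $x+te_i$. Both are locally bounded in $C^{k-1,\alpha}$ uniformly in $t$, and $L_t\to L$ locally uniformly. For small $t$, the system
\[
\Div(L_t^\top L_t\,\rmd z_t)=\Div(L_t^\top f_t)
\]
thus satisfies the Legendre--Hadamard condition uniformly. The interior Schauder estimates for such systems with data in $C^{k-1,\alpha}$ \cite[Thms.~5.19, 5.20]{GM} bound $z_t$ locally in $C^{k,\alpha}$. Letting $t\to0$ completes the proof.
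\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conf}]
By Lemma~\ref{L:homeo}, $\psi$ is a homeomorphism. By Propositions~\ref{P:almost} and \ref{P:C1}, it is a conformal $C^{1,\beta}$-diffeomorphism near every point. The last claim is Proposition~\ref{P:schauder}.
\end{proof}

\begin{remark}[The Lipschitz endpoint]\label{R:endpoint}
Let $K(x):=2x^1x-\eta(x,x)e_1$, a conformal Killing field of $\eta$. The map $\psi(x):=x+\log|x|\,K(x)$ is a $C^1$-diffeomorphism near $0$ that is not of class $C^{1,1}$. A computation gives $\psi^*\eta=\lambda\eta+E$, where $\lambda:=1+4x^1\log|x|$ and $E$ is Lipschitz with $E(0)=0$. So $g:=\eta+E/\lambda$ is Lipschitz near $0$, and $\psi^*\eta=\lambda g$.
\end{remark}

\section{Maps preserving the time separation}\label{S:appl}

\subsection{Products}
Adding a flat direction turns the time separation into a chronological relation. We record this standard observation for continuous metrics.

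\begin{lemma}[Products]\label{L:product}
Let $m\in\N$. The time separation of $g+|\rmd y|^2$ on $M\times\R^m$ is
\[
((x,y),(\tilde x,\tilde y))\mapsto\max\{l_+(x,\tilde x)^2-|\tilde y-y|^2,0\}^{1/2}.
\]
If $g$ is strongly causal, so is $g+|\rmd y|^2$.
\end{lemma}

\begin{proof}
A curve $(\gamma,\xi)$ is causal if and only if $\gamma$ is causal and $|\dot\xi|\leq|\dot\gamma|_g$ a.e. Let $\ell$ be the length of $\gamma$. By the reverse triangle inequality, the length of $(\gamma,\xi)$ is at most $(\ell^2-|\tilde y-y|^2)^{1/2}$. If $\ell>|\tilde y-y|$, equality holds for $\dot\xi=(\tilde y-y)|\dot\gamma|_g/\ell$. This proves the formula. Causal curves in a small neighborhood of a point of $M$ have small length, so along their causal lifts $\xi$ varies little. This gives the last claim.
\end{proof}

Hence, if $\psi$ preserves the time separation, then $\Psi:=\psi\times\mathrm{Id}$ preserves chronology between $M\times\R$ and $M'\times\R$. These spacetimes have dimension at least three. If $\Psi$ is conformal, its conformal factor is $1$, since it fixes the unit vector $\partial_y$.

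\subsection{Proofs of Theorems~\ref{T:tau} and \ref{T:holder}}

\begin{proof}[Proof of Theorem~\ref{T:tau}]
By Theorem~\ref{T:conf}, $\Psi$ is a conformal $C^1$-diffeomorphism. So $\psi$ is a $C^1$-diffeomorphism with $\psi^*g'=g$. For $\alpha<1$, the last claim also follows from Theorem~\ref{T:conf}. For $\alpha=1$, we use that a $C^1$-isometry between Lorentzian metrics of class $C^{k,1}_\loc$ is of class $C^{k+1,1}_\loc$, by Braun \cite[Thm.~1.3]{Br}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:holder}]
Take $\omega(r)=r^\alpha$. If $d\geq2$ and $\psi$ preserves chronology, the claim follows from Propositions~\ref{P:almost}, \ref{P:C1}, and \ref{P:schauder}. If $\psi$ preserves the time separation, we apply this case to $\Psi$, which inherits (a) or (b).

It remains to show that in the latter case, (a) holds a.e. We work in normalized charts. By \eqref{E:short}, the functions $\psi^0$ and $\psi^0+\psi^i/2$, where $1\leq i\leq d$, are nondecreasing in all directions $w$ with $|\bar w|\leq w^0/2$. In suitable linear coordinates, they are thus nondecreasing in each variable. Such functions are differentiable a.e., by Chabrillac--Crouzeix \cite{CC}. Hence so is $\psi$.

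Let $P:=\rmd\psi(x)$ exist, and let $w$ be future-directed timelike at $x$. Since $\Psi$ preserves chronology, Lemma~\ref{L:freeze} gives two implications as in Step 3 of the proof of Proposition~\ref{P:C1}. If $(w,t)$ is future-directed timelike, then $(Pw,t)$ lies in the closed future cone. If $(Pw,t)$ is future-directed timelike, then $(w,t)$ lies in the closed future cone. Varying $t\in\R$ yields $g'(Pw,Pw)=g(w,w)$. This identity of quadratic forms holds on an open set, hence everywhere, so $P$ is invertible. Finally, the set of points at which the conclusion holds is open.
\end{proof}

\section{Necessity of Osgood's condition}\label{S:counter}

We start from a metric $-W\,\rmd u\,\rmd v$ that degenerates at the origin and is symmetric under exchanging $u$ and $v$. We remove the degeneracy by a change of coordinates that breaks this symmetry.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
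Until the last step, let $d=1$.

\emph{Step 1. The metric.} As \eqref{E:osgood} fails, we can define $y\colon\R_+\to\R_+$ by
\[
\int_0^{y(r)}\frac{\rmd t}{\omega(t)}=r.
\]
This function is increasing, convex, and of class $C^1$, with $y'=\omega(y)$ and $y(0)=0$. Set
\[
f(r):=\frac{y(r)}r=\int_0^1\omega(y(tr))\,\rmd t,\qquad b(r):=rf'(r)=\omega(y(r))-f(r).
\]
Both functions extend continuously by $0$ to $r=0$. Moreover, $f$ is nondecreasing and positive on $(0,\infty)$, and $0\leq b\leq\omega(y)$. Define
\[
W(u,v):=f(\max\{|u|,|v|\}),\qquad z(u,v):=\int_0^vW(u,t)\,\rmd t,\qquad\chi(u,v):=(u,z(u,v)).
\]
Then $\chi$ is a homeomorphism of $\R^2$. For $u>0$, we have $z=vf(u)$ if $0\leq v\leq u$, and $z=y(u)+\int_u^vf$ if $v\geq u$. It follows that $\partial_uz=a\circ\chi$, where $a(0,z):=0$ and
\[
a(u,z):=\sgn(uz)\,b(|u|)\min\Big\{\frac{|z|}{y(|u|)},1\Big\}\qquad\text{for }u\neq0.
\]
Thus $\chi$ is of class $C^1$, and it is a $C^1$-diffeomorphism away from the origin. On the $(u,z)$-plane, consider the Lorentzian metric
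\[
g:=-\rmd u\,(\rmd z-a\,\rmd u),
\]
with future cones $\{\rmd u\geq0,\ \rmd z-a\,\rmd u\geq0\}$. By construction, $\chi^*g=-W\,\rmd u\,\rmd v$.

\emph{Step 2. Its modulus of continuity.} By concavity, $\omega(Y)\min\{t/Y,1\}\leq\omega(t)$ for all $Y,t>0$. Together with $b\leq\omega(y)$, this gives
\[
|a(u,z)-a(u,\tilde z)|\leq2\omega(|z-\tilde z|).
\]
Since $y$ is locally Lipschitz, the functions $\omega(y)$, $f$, and $b$ are of class $C^{0,\omega}$ on bounded intervals. For $0\leq u<\tilde u$ in such an interval,
\begin{align*}
|a(\tilde u,z)-a(u,z)|&\leq|b(\tilde u)-b(u)|+\omega(y(\tilde u))\,\frac{y(\tilde u)-y(u)}{y(\tilde u)}\\
&\leq|b(\tilde u)-b(u)|+\omega(y(\tilde u)-y(u))\leq C\omega(\tilde u-u).
\end{align*}
As $a$ is odd in $u$, the metric $g$ is of class $C^{0,\omega}_\loc$.

\emph{Step 3. Its time separation.} Call a curve $t\mapsto(u(t),v(t))$ \emph{monotone} if $u$ and $v$ are nondecreasing and $u+v=t$. Such a curve is Lipschitz and meets the origin at most once. Its image under $\chi$ is therefore a causal curve, of length $\int(W\dot u\dot v)^{1/2}\,\rmd t$.

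Conversely, let $\gamma$ be a causal curve. Wherever $\gamma$ avoids the origin, $\chi^{-1}\circ\gamma$ is locally Lipschitz with $\dot u,\dot v\geq0$ and $\dot u+\dot v>0$ a.e. So $\gamma$ cannot leave the origin and return to it. Since its velocity is nonzero a.e., it meets the origin at most once. Hence $\chi^{-1}\circ\gamma$ is a reparametrization of a monotone curve, and the lengths agree. We conclude
\[
l_+(\chi(p),\chi(q))=\sup\int(W\dot u\dot v)^{1/2}\,\rmd t,
\]
where the supremum is over monotone curves from $p$ to $q$, and is $0$ if there is none. Monotonicity of $u$ and $v$ also shows that $g$ is strongly causal.

\emph{Step 4. The map.} The last formula is invariant under $\iota(u,v):=(v,u)$. So the involution $\psi:=\chi\circ\iota\circ\chi^{-1}$ is a homeomorphism that preserves the time separation. It fixes the origin, and for $v>0$,
\[
\psi\Big(0,\int_0^vf(t)\,\rmd t\Big)=(v,0).
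\]
As $\int_0^vf=o(v)$, the map $\psi$ is neither differentiable at $0$ nor Lipschitz near $0$.

If $\omega(r)=r^\alpha$, then $f$ is a multiple of $r^{\alpha/(1-\alpha)}$. Since $W(u,v)\geq f(|v|)$, we get $|z(u,v)-z(u,\tilde v)|\geq c|v-\tilde v|^{1/(1-\alpha)}$. As $\chi$ is locally Lipschitz, $\chi^{-1}$ and $\psi$ are locally H\"older continuous with exponent $1-\alpha$.

\emph{Step 5. All dimensions.} For general $d$, take the product with Euclidean $\R^{d-1}$ and the map $\psi\times\mathrm{Id}$. By Lemma~\ref{L:product}, all of the above properties persist. The function $(u+v)\circ\chi^{-1}$ is continuous and strictly increasing along causal curves. Suppose it is bounded towards one end of such a curve. Then $u$ and $v$ converge and the planar projection has finite length towards that end. So the Euclidean component converges too, and the curve has an endpoint. Thus this function is a Cauchy time function, and the spacetime is globally hyperbolic, cf.~S\"amann \cite{Sa}.
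\end{proof}

\end{document}
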